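\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled,linesnumbered,algo2e,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\enc}[1]{\langle#1\rangle}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\lcpd}{\mathsf{lcp}^{\#}}
\newcommand{\LCPd}{\mathsf{LCP}^{\#}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\ISA}{\mathsf{ISA}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\side}{\mathsf{side}}
\newcommand{\occ}{\mathsf{occ}}
\DeclareMathOperator{\sgn}{sgn}

\title{Constant-Time LF-Mapping and Compact-Space Construction\\ for Order-Preserving Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

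\begin{document}
\maketitle

\begin{abstract}
Two strings of equal length over an ordered alphabet order-preserving match (op-match) if their symbols are in the same relative order.
An index for op-matching stores a text of length $n$ over $[1..\sigma]$ so that the substrings that op-match a pattern of length $m$ can be counted and located quickly.
Ganguly et al.\ [ICALP 2021] gave the first such index in compact space, that is, in $O(n\lg\sigma)$ bits.
It accesses the suffix array in $O(\lg^2 n/\lg\sigma)$ time and counts in $O(m\lg\sigma\lg n+\lg^3 n/\lg\sigma)$ time.
Constructing an index without exceeding compact space is now possible for parameterized matching and for Cartesian tree matching, but has remained open for op-matching.
In this paper, we solve this problem with a deterministic online algorithm that runs in $O(n\lg\sigma\lg^{1+\epsilon}n)$ time for any constant $\epsilon>0$.
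The resulting index is also faster.
It evaluates the LF-mapping in constant time, counts in $O(m\lg\lg n)$ time, and accesses the suffix array in $O(\log_\sigma^\epsilon n)$ time, which is the bound of Grossi and Vitter for exact matching.
We combine the coarse LCP array that Iseri et al.\ used for parameterized matching with a structural theorem: the order-preserving LF-mapping sends every interval to $O(\sigma)$ intervals.
\end{abstract}

\section{Introduction}\label{sec:intro}
Two strings $x$ and $y$ of equal length \emph{order-preserving match} (\emph{op-match}), written $x\approx y$, if $x[i]\le x[j]\Leftrightarrow y[i]\le y[j]$ for all positions $i$ and $j$.
Op-matching, also called order-isomorphic matching, was introduced by Kubica et al.~\cite{Kubica} and Kim et al.~\cite{KimEtAl}.
It serves to find trends in numerical data independently of offset and scale.

An index for op-matching is built on a text $T$ of length $n$ over $[1..\sigma]$.
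Given a pattern $P$ of length $m$, a \emph{counting query} asks for the number $\occ$ of substring occurrences in $T$ that op-match $P$, and a \emph{locating query} asks for their positions.
Known indexes include
order-preserving suffix trees, which take $O(n\lg n)$ bits~\cite{Crochemore},
an $O(n\lg\lg n)$-bit encoding for patterns of polylogarithmic length~\cite{GMV},
a practical index based on filtering~\cite{DGM},
and an FM-index variant whose size is $O(n\lg\sigma)$ bits on average~\cite{KimCho}.
See~\cite{Survey} for an overview of compact indexes for generalized matching.

The best worst-case bounds that we know of in \emph{compact space}, meaning $O(n\lg\sigma)$ bits, are due to Ganguly, Patel, Shah and Thankachan~\cite{GPST}.
They obtain the LF-mapping indirectly, through an operation called LF successor.
Their index accesses the suffix array and its inverse in $t=O(\lg^2 n/\lg\sigma)$ time, counts in $O((m\lg\sigma+t)\lg n)$ time, and spends $O(t)$ time on each located occurrence.
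To our knowledge, no efficient algorithm was known that builds this or any other worst-case compact index for op-matching within compact space.
The corresponding question for parameterized matching was posed in~\cite{pBWT} and, after partial progress in~\cite{Hashimoto}, answered by Iseri et al.~\cite{Iseri}.
Osterkamp and K\"oppl~\cite{OK} then answered it for Cartesian tree matching.
Both solutions summarize the effect of prepending a symbol by one of $O(\sigma)$ values, such that suffixes with equal values keep their order.
For op-matching, this can require exponentially many values in $\sigma$ (Remark~\ref{rem:nobwt}).

In this paper, we construct an index for op-matching in compact space and improve all the query times of~\cite{GPST}.
Our starting point is the key idea of Iseri et al.~\cite{Iseri}.
Instead of the length of a common prefix, they store the number of first occurrences of symbols in it.
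This number takes only $O(\lg\sigma)$ bits, and it lets them place a new suffix next to a lexicographic neighbor at small amortized cost.
We show that the same coarse information suffices to compare a new suffix under op-matching.
In place of a Burrows--Wheeler transform, we use the fact that the LF-mapping sends every interval to at most $4\sigma+4$ intervals (Theorem~\ref{thm:spread}).
This gives a compact representation of the LF-mapping and of its powers, to which we apply the multi-level sampling of Grossi and Vitter~\cite{GV}.
It also gives the potential for our amortized analysis.

We work under the following assumptions:
\begin{itemize}
  \item The model is the word RAM with $\Theta(\lg n)$-bit words.
  \item The values $n$ and $\sigma$ are known in advance, and $2\le\sigma\le n$.
  \item The symbols of $P$ are integers that fit in a word, and a query may use $O(m)$ words for $P$.
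\end{itemize}
We prove the following.
\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$ be a constant.
For a text of length $n$ over $[1..\sigma]$, an index for op-matching can be constructed deterministically in $O(n\lg\sigma\lg^{1+\epsilon}n)$ time and $O(n\lg\sigma)$ bits of space, with the following properties.
\begin{enumerate}
  \item[(i)] The finished index evaluates the LF-mapping and its inverse in $O(1)$ time, and accesses the suffix array and its inverse in $O(\log_\sigma^\epsilon n)$ time.
  It answers counting queries in $O(m\lg\lg n)$ time and locating queries in $O(m\lg\lg n+\occ\log_\sigma^\epsilon n)$ time.
  \item[(ii)] The text is read online from right to left.
  After each symbol, counting queries on the part read so far take $O(m\lg n+\lg^{2+\epsilon}n)$ time, and locating takes $O(\lg^{1+\epsilon}n)$ further time per occurrence.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}
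\subsection{Basic notations and tools}
We write $[i..j]$ for $\{i,\dots,j\}$.
For a string $w$, we write $w[..i]$ for its prefix of length $i$, $w[i..]$ for its suffix starting at $i$, and $|w|_\#$ for its number of distinct symbols.
In the lexicographic order, a proper prefix of a string is smaller than the string.
The indicator $\mathbf{1}[C]$ is $1$ if the condition $C$ holds and $0$ otherwise.
Let $W$ and $W'$ be $\lg n$ and $\lg\lg n$, respectively, rounded up to powers of two.

For a bit vector $V$, $\rank(V,i)$ is the number of ones in $V[..i]$, and $\select(V,i)$ is the position of the $i$-th one.
For a static bit vector of length $N\le n^{O(1)}$, both take $O(1)$ time after linear-time preprocessing in $O(N)+o(n)$ bits~\cite{Clark}.
A \emph{weighted tree} is a balanced tree, with parent pointers and subtree sums, that stores a list of intervals by their lengths.
In logarithmic time it supports updates, and it converts between a position in the concatenation of the intervals and a pair (interval, offset).
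The next lemma is standard.

\begin{lemma}\label{lem:seq}
A sequence of at most $n$ integers from $[0..\sigma]$ can be kept in $O(n\lg\sigma)$ bits with insertions, replacements, access and range minimum queries in $O(\lg n)$ time.
A bit vector of length at most $n$ can be kept in $O(n)$ bits with insertions, access, $\rank$ and $\select$ in $O(\lg n)$ time.
\end{lemma}
\begin{proof}
Cut the sequence into chunks of $\Theta(\lg n)$ bits, and store them in a weighted tree augmented with subtree minima or numbers of ones.
An operation scans $O(1)$ chunks and $O(1)$ paths.
\end{proof}

We also use the following deterministic results.
\begin{lemma}\label{lem:tools}
\begin{enumerate}
  \item[(a)] \textup{\cite{Han}} $m$ one-word integers can be sorted in $O(m\lg\lg m)$ time and $O(m)$ words.
  \item[(b)] \textup{\cite{MM}} Suppose that $N$ sorted strings are given with the lengths of the longest common prefixes of consecutive ones.
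  After $O(N)$-time preprocessing, the position of a length-$m$ pattern in the list, and the range of strings that it prefixes, can be found in $O(m+\lg N)$ time.
  The search compares the $i$-th symbols of the pattern and a string only when their first $i-1$ symbols are known to agree.
  \item[(c)] \textup{\cite{KK}} A packed bit string of length $N$ can be preprocessed in $O(N/\lg N)$ time and words so that the length of the longest common prefix of any two of its suffixes is found in $O(1)$ time.
\end{enumerate}
\end{lemma}

\subsection{Order-preserving encoding}
In this subsection, symbols may be arbitrary real numbers.
The \emph{class} of a symbol $a$ with respect to a string $u$ is
\[
  \rho(u,a)=2\cdot|\{u[i] : u[i]<a\}|+\mathbf{1}[a\text{ occurs in }u]\ \in\ [0..2|u|_\#].
\]
Odd classes stand for the symbols of $u$, and even classes for the gaps around them.
Every class is attained by some real number.

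\begin{lemma}\label{lem:sign}
Let $u\approx v$, and let $a$ and $b$ be symbols.
\begin{enumerate}
  \item[(a)] $\rho(u,a)<\rho(v,b)$ if and only if $\sgn(a-u[i])<\sgn(b-v[i])$ for some $i$.
  \item[(b)] The following are equivalent: $\rho(u,a)=\rho(v,b)$; $\sgn(a-u[i])=\sgn(b-v[i])$ for all $i$; $ua\approx vb$; $au\approx bv$.
  \item[(c)] Let $p$ be a position in $u$ of its largest symbol that is at most $a$, and $q$ a position of its smallest symbol that is at least $a$; either may be absent.
  Given $p$ and $q$, we can compare $\rho(u,a)$ with $\rho(v,b)$ in $O(1)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
The numbers $o_i=\rho(u,u[i])=\rho(v,v[i])$ range over all odd classes.
We have $\sgn(a-u[i])=\sgn(\rho(u,a)-o_i)$ and $\sgn(b-v[i])=\sgn(\rho(v,b)-o_i)$.
A closed interval with distinct integer endpoints contains an odd number, so (a) and (b) follow.
For (c), if the two signs differ at $p$ or at $q$, then (a) gives the answer.
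Otherwise, either $a=u[p]$ and $b=v[p]$, or $a$ and $b$ lie in corresponding gaps, and so the classes are equal.
\end{proof}
The test in (c) goes back to~\cite{Kubica,KimEtAl}.

The \emph{op-encoding} $\enc{x}$ of a string $x$ is given by $\enc{x}[i]=\rho(x[..i-1],x[i])$.
By Lemma~\ref{lem:sign}(b) and induction, $x\approx y$ if and only if $\enc{x}=\enc{y}$.
We write $x\prec y$ if $\enc{x}<\enc{y}$, and $x\preceq y$ if $\enc{x}\le\enc{y}$.
Let $\lcp(x,y)$ be the length of the longest common prefix of $\enc{x}$ and $\enc{y}$, and let
\[
  \lcpd(x,y)=|x[..\lcp(x,y)]|_\#=|y[..\lcp(x,y)]|_\#.
\]
This is our counterpart of the function $\mathsf{lcp}^\infty$ of~\cite{Iseri}.
The next lemma describes what happens when symbols are prepended.

\begin{lemma}\label{lem:prepend}
Let $x\prec y$, $\lambda=\lcp(x,y)$, $\alpha=\rho(x[..\lambda],a)$ and $\beta=\rho(y[..\lambda],b)$.
If $\alpha\ne\beta$, let $h\le\lambda$ be the first position with $\sgn(a-x[h])\ne\sgn(b-y[h])$.
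Then $ax$ and $by$ compare as in Table~\ref{tab:cases}.
In particular, $ax\prec by$ if and only if $\alpha\ge\beta$.
\end{lemma}

\begin{table}[h]
\centering
\caption{The cases of Lemma~\ref{lem:prepend}.}\label{tab:cases}
\begin{tabular}{l|l|l|l}
case & condition & $\lcp(ax,by)$ & order\\ \hline
(A)  & $\alpha=\beta$ & $\lambda+1$ & $ax\prec by$\\
(B1) & $\alpha>\beta$ & $h$ & $ax\prec by$\\
(B2) & $\alpha<\beta$ & $h$ & $by\prec ax$
\end{tabular}
\end{table}

\begin{proof}
In Case (A) we have $a\,x[..\lambda]\approx b\,y[..\lambda]$, which settles the claim if $\lambda=|x|$.
Otherwise, Lemma~\ref{lem:sign}(a) gives $i\le\lambda$ with $\sgn(x[\lambda+1]-x[i])<\sgn(y[\lambda+1]-y[i])$.
The same witness shows that $\enc{ax}[\lambda+2]<\enc{by}[\lambda+2]$.

In Case (B1) we have $a\,x[..h-1]\approx b\,y[..h-1]$, and Lemma~\ref{lem:sign}(a) forces $\sgn(a-x[h])>\sgn(b-y[h])$.
Thus $\sgn(x[h]-a)<\sgn(y[h]-b)$, which witnesses $\enc{ax}[h+1]<\enc{by}[h+1]$.
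Case (B2) is symmetric.
\end{proof}

Let $y_1\prec y_2\prec\dots\prec y_{|T|+1}$ be the suffixes of a text $T$, where $y_1$ is empty.
We call $i$ the \emph{rank} of $y_i$.
We address suffixes by their lengths, which do not change when $T$ grows to the left.
So the \emph{suffix array} is $\SA(i)=|y_i|$, and $\ISA$ is its inverse.
Let $k=\ISA(|T|)$ be the rank of $T$ itself.
The \emph{LF-mapping} $\LF(i)=\ISA(\SA(i)+1)$ is a bijection from $[1..|T|+1]\setminus\{k\}$ to $[2..|T|+1]$, and $\FL$ is its inverse.
For a set $I$ of ranks, $\LF(I)$ means $\LF(I\setminus\{k\})$.

Finally, let $\LCPd[1]=0$ and $\LCPd[i]=\lcpd(y_{i-1},y_i)$ for $i>1$.
Table~\ref{tab:example} shows an example.
For $i<j$, the value $\lcp(y_i,y_j)$ is the minimum of $\lcp(y_{g-1},y_g)$ over $i<g\le j$, and the prefixes of that length of $y_i,\dots,y_j$ all op-match.
Therefore
\begin{equation}\label{eq:rmq}
  \lcpd(y_i,y_j)=\min\{\LCPd[g] : i<g\le j\}.
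\end{equation}

\begin{table}[h]
\centering
\caption{The arrays for $T=\mathtt{13321221}$.}\label{tab:example}
\begin{tabular}{|c||l|l||c|c|c|}
\hline
$i$ & $y_i$ & $\enc{y_i}$ & $\SA(i)$ & $\LF(i)$ & $\LCPd[i]$\\ \hline
1 & (empty) & (empty) & 0 & 2 & 0\\
2 & \texttt{1} & \texttt{0} & 1 & 3 & 0\\
3 & \texttt{21} & \texttt{00} & 2 & 6 & 1\\
4 & \texttt{321221} & \texttt{000331} & 6 & 7 & 2\\
5 & \texttt{21221} & \texttt{00331} & 5 & 4 & 2\\
6 & \texttt{221} & \texttt{010} & 3 & 8 & 1\\
7 & \texttt{3321221} & \texttt{0100331} & 7 & 9 & 2\\
8 & \texttt{1221} & \texttt{0231} & 4 & 5 & 1\\
9 & \texttt{13321221} & \texttt{02321331} & 8 & -- & 2\\ \hline
\end{tabular}
\end{table}

\begin{remark}\label{rem:nobwt}
The LF-mapping may have a decreasing subsequence of length $2^{\sigma-1}$.
For a bit string $s$, let $\nu(s)$ be the binary fraction $0.s1$.
For $|s|=\sigma-1$, let $x_s=\nu(s[..0])\,\nu(s[..1])\cdots\nu(s)$.
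If $s<s'$ first differ at position $j$, then $x_s\prec x_{s'}$, $\lcp(x_s,x_{s'})=j$, and $\nu(s)<x_s[j]=x_{s'}[j]<\nu(s')$.
By Case (B2), $\nu(s')x_{s'}\prec\nu(s)x_s$.
Each string $\nu(s)x_s$ has $\sigma$ distinct symbols, so we can rename each of them into $[1..\sigma]$ and concatenate them into a text.
\end{remark}

\section{Compact representation of the LF-mapping}\label{sec:lf}
A permutation $\pi$ has \emph{spread} at most $\kappa$ if $\pi(I)$ is a union of at most $\kappa$ intervals for every interval $I$.
In Subsection~\ref{sec:spread} we show that the LF-mapping has this property with $\kappa=O(\sigma)$.
Subsections~\ref{sec:static} and~\ref{sec:dynamic} give static and dynamic data structures for such permutations, and Subsection~\ref{sec:levels} uses them to access $\SA$ and $\ISA$.

\subsection{How the LF-mapping splits an interval}\label{sec:spread}
The following lemma says that an order relation that survives prepending can be interpolated.

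\begin{lemma}\label{lem:between}
If $x\prec z\prec y$ and $ax\prec by$, then $ax\prec cz\prec by$ for some real number $c$.
\end{lemma}
\begin{proof}
Let $\lambda_1=\lcp(x,z)$ and $\lambda_2=\lcp(z,y)$, so that $\lambda=\lcp(x,y)=\min\{\lambda_1,\lambda_2\}$.
Let $\alpha=\rho(x[..\lambda],a)$ and $\beta=\rho(y[..\lambda],b)$.
By Lemma~\ref{lem:prepend}, $\alpha\ge\beta$.

If $\lambda_2=\lambda$, choose $c$ with $c\,z[..\lambda_1]\approx a\,x[..\lambda_1]$.
Then $ax\prec cz$ by Case (A).
Moreover $\rho(z[..\lambda],c)=\alpha\ge\beta$, so $cz\prec by$.

If $\lambda_1=\lambda$, choose $c$ with $c\,z[..\lambda_2]\approx b\,y[..\lambda_2]$.
Then $cz\prec by$ by Case (A).
Moreover $\rho(z[..\lambda],c)=\beta\le\alpha$, so $ax\prec cz$.
\end{proof}

\begin{theorem}\label{thm:spread}
For every text over $[1..\sigma]$ and every interval $I$ of ranks, $\LF(I)$ is a union of at most $4\sigma+4$ intervals.
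\end{theorem}
\begin{proof}
For a threshold $t$, call $j$ an \emph{ascent} if $\FL(j)\le t<\FL(j+1)$, and a \emph{descent} if $\FL(j+1)\le t<\FL(j)$.
We claim that there are at most $2\sigma+1$ ascents.
We may assume $1\le t\le|T|$, and we set $z=y_t$.
For an ascent $j$, write $y_j=ax$ and $y_{j+1}=by$, so that $x\preceq z\prec y$.
There is a real number $c$ with
\[
  y_j\preceq cz\prec y_{j+1}:
\]
take $c=a$ if $x=z$, and apply Lemma~\ref{lem:between} otherwise.
Distinct ascents therefore give distinct encodings $\enc{cz}$.
By Lemma~\ref{lem:sign}(b), $\enc{cz}$ depends only on $\rho(z,c)\in[0..2\sigma]$, which proves the claim.
Ascents and descents alternate, so there are at most $2\sigma+2$ descents.

Now let $I=[i_1..i_2]$, and let $j$ be the right end of a maximal interval of $\LF(I)$.
Then $j=|T|+1$, or $j$ is an ascent for the threshold $i_2$, or $j$ is a descent for the threshold $i_1-1$.
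This leaves at most $1+(2\sigma+1)+(2\sigma+2)$ possibilities.
\end{proof}

\subsection{How to store a permutation of small spread}\label{sec:static}
We start with a code that is essentially the insertion encoding of Albert, Linton and Ru\v{s}kuc~\cite{ALR}.

\begin{lemma}\label{lem:code}
For $\kappa\ge2$, a permutation $\pi$ of $[1..N]$ with spread at most $\kappa$ can be encoded in $O(N\lg\kappa)$ bits.
Encoding and decoding take $O(N\kappa)$ time and $O(N)$ words.
\end{lemma}
\begin{proof}
For each $i$, the set $\pi([1..i-1])$ consists of at most $\kappa$ maximal intervals.
We record in which of the at most $\kappa+1$ gaps around them $\pi(i)$ lies.
Two more bits tell whether $\pi(i)$ is adjacent to the interval on its left and to the one on its right.
The decoder keeps the intervals in order, each as a linked list of preimages.
It inserts $i$ as a new list and concatenates lists as the two bits prescribe.
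At the end, the only list left is $\pi^{-1}(1),\dots,\pi^{-1}(N)$.
\end{proof}

Both of our data structures partition the domain of $\pi$ into intervals, called \emph{blocks}.
The \emph{pieces} of a block $B$ are the maximal intervals of $\pi(B)$, so $B$ has at most $\kappa$ pieces.
The \emph{local permutation} $\pi_B$ maps $s$ to the rank within $\pi(B)$ of the image of the $s$-th position of $B$.
It also has spread at most $\kappa$.
We factor
\[
  \pi=\varphi\circ\pi',
\]
where $\pi'$ maps each block $B$ onto itself according to $\pi_B$, and $\varphi$ maps the $s$-th position of $B$ to the $s$-th smallest element of $\pi(B)$.
The map $\varphi$ translates an interval of its domain onto each piece, so it can be stored with $O(1)$ words per piece, as is done for the LF-mapping in run-length indexes (see, e.g.,~\cite{NT}).

Blocks will have length about $\Delta=\kappa W$.
For $N\le n$, a \emph{buffer} of $O(\min\{\Delta,N\})$ words takes $O(N\lg\kappa)+o(n)$ bits.
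Indeed, a word has $O(\lg\kappa)$ bits if $\kappa\ge\sqrt n$, and $\Delta\lg n=o(n)$ otherwise.

\begin{lemma}\label{lem:static}
Let $N\le n$ and $2\le\kappa\le n^{O(1)}$.
A permutation $\pi$ of $[1..N]$ with spread at most $\kappa$ can be stored in $O(N\lg\kappa)+o(n)$ bits so that $\pi$ and $\pi^{-1}$ are evaluated in $O(1)$ time.
The structure can be built within this space from $N$ evaluations of $\pi$ in $O(N\lg n)+o(n)$ further time.
\end{lemma}
\begin{proof}
We use blocks of length $\Delta$, the last one possibly shorter.
There are $O(1+N/W)$ pieces, since a sole block has only one.
A bit vector $X$ marks where the translated intervals start in the domain of $\varphi$, and a bit vector $Y$ marks where the pieces start.
An array $A$ maps the index of a one in $X$ to the index of the corresponding one in $Y$, and we also store $A^{-1}$.
With $s=\rank(X,i)$ we have $\varphi(i)=\select(Y,A[s])+i-\select(X,s)$, and $\varphi^{-1}$ is symmetric.
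This part takes $O(N)+o(n)$ bits.

If $\kappa\ge\lg^{1/3}n$, then $\lg\Delta=O(\lg\kappa)$, and we store the local permutations and their inverses explicitly.

Otherwise, we factor $\pi'$ in the same way, using sub-blocks of length $\Delta'=\kappa W'$, which divides $\Delta$.
This gives $O(\kappa+N/W')$ pieces.
Since $\pi'$ maps every block onto itself, the two new bit vectors have equally many ones inside each block.
Hence the new array satisfies $|A[s]-s|<\Delta$.
We store it and its inverse as differences of $O(\lg\Delta)=O(W')$ bits each, for a total of $O(N)+o(n)$ bits.
The local permutation of a sub-block is stored by Lemma~\ref{lem:code} in $O(\Delta'\lg\kappa)=o(\lg n)$ bits.
A table of $n^{o(1)}$ bits, indexed by the length and the code, lists each such permutation and its inverse.

To build the structure, we load one block at a time into a buffer and sort its images.
This yields its pieces and everything that is stored for $\pi'$ on that block.
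Finally, we sort the $O(1+N/W)$ pieces of $\pi$ to obtain $A$.
\end{proof}

\subsection{How to insert into a permutation of small spread}\label{sec:dynamic}
\emph{Inserting $(i,j)$} into a permutation of $[1..N]$ increments all domain positions that are at least $i$ and all images that are at least $j$, and then maps $i$ to $j$.
In our application $i$ is known but $j$ is not.
We can only perform \emph{tests}, which tell for a given $j'\in[1..N]$ whether $j'<j$.

\begin{lemma}\label{lem:dynamic}
Let $\delta>0$ be a constant, $M\le n$, $2\le\kappa\le n^{O(1)}$ and $\Delta=\kappa W$.
Suppose that an initially empty permutation $\pi$ receives at most $M$ insertions and always has spread at most $\kappa$.
It can be maintained in $O(M\lg\kappa)+o(n)$ bits so that $\pi$ and $\pi^{-1}$ are evaluated in $O(\lg^{1+\delta}n)$ time.
An insertion receives $i$ and determines $j$ by tests before it changes the structure.
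The first $N$ insertions perform $O(N\lg\Delta)$ tests and take $O(N(\lg\Delta+\lg^\delta n)\lg n)$ further time.
\end{lemma}
\begin{proof}
\emph{Representation.}
We start with one block, and split a block into halves when its length reaches $2\Delta$.
There are at most $\max\{1,M/\Delta\}$ blocks and $O(1+M/W)$ pieces.
One weighted tree stores the blocks.
Two more store the pieces, in the order of the domain of $\varphi$ and in the order of its image, with cross pointers between them.
These trees take $O(M+\lg n)$ bits, and they evaluate $\varphi$ and $\varphi^{-1}$ in $O(\lg n)$ time.

Each block owns a memory area of $O(\min\{\Delta,M\}\lg\kappa)$ bits for its local permutation.
If $\kappa\ge\lg^{\delta/2}n$, the area holds two cross-linked weighted trees, which list the elements of the block in domain order and in image order.
Their pointers are relative to the area and take $O(\lg\Delta)=O(\lg\kappa)$ bits.
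Evaluation, inversion and insertion then take $O(\lg n)$ time.
If $\kappa<\lg^{\delta/2}n$, the area holds the code of Lemma~\ref{lem:code}.
Each operation decodes it, and re-encodes it if necessary, in $O(\Delta\kappa)=O(\lg^{1+\delta}n)$ time.

\emph{Finding $j$.}
The first insertion is trivial.
Later, let $B$ be the block that contains position $i$, or the last block if $i$ is past the end.
The new element will join $B$.
Through $\varphi$ we can access $\pi(B)$ in sorted order.
A binary search with $O(\lg\Delta)$ tests finds the largest $u\in\pi(B)$ with $u<j$ and the smallest $v\in\pi(B)$ with $v\ge j$, where these exist.
At most two more tests, at $u+1$ and $v-1$, decide whether $j=u+1$ or $j=v$.
If neither holds, we call the insertion \emph{slow} and find $j$ by a binary search over all images, with $O(\lg n)$ tests.

A slow insertion is adjacent in the image to no element of $B$, so it adds a piece to $B$.
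No insertion, into any block, can merge two pieces of $B$.
Hence $B$ receives at most $\kappa$ slow insertions before it is split.
The initial block receives none, because its image is the whole range.
The first $N$ insertions create at most $2N/\Delta$ other blocks.
So at most $2\kappa N/\Delta=2N/W$ of these insertions are slow, and together they perform $O(N)$ tests.

\emph{Updating.}
The search has given us the rank of the new image within $\pi(B)$, so we can update $\pi_B$.
If the insertion is not slow, one piece of $B$ grows by one.
Otherwise we create a piece of length one, and if it falls inside a piece of another block, we cut that piece in two.
Either case needs $O(1)$ tree updates.
To split a block, we evaluate $\pi$ on it into a buffer, sort the images, build the two local permutations, and subdivide its pieces.
This takes $O(\Delta\lg^{1+\delta}n)$ time and happens at most $N/\Delta$ times.
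\end{proof}

\subsection{How to access $\SA$ and $\ISA$}\label{sec:levels}
We follow the multi-level scheme of Grossi and Vitter~\cite{GV}.
From now on, let
\[
  \delta=\epsilon/3,\qquad H=\lceil1/\delta\rceil,\qquad r=\max\{2,\lceil(\log_\sigma n)^{1/H}\rceil\},\qquad \tau_g=r^g\quad(0\le g\le H).
\]
Then $H=O(1)$, $r=O(\log_\sigma^\delta n)$ and $\log_\sigma n\le\tau_H=O(\log_\sigma n)$.

Let $S_g$ be the set of suffixes of $T$ whose lengths are multiples of $\tau_g$.
The \emph{$g$-rank} of a member is its rank in $S_g$ under $\prec$.
Let $k_g$ be the $g$-rank of the longest member; in particular $k_0=k$.
For $i\ne k_g$, let $\LF_g(i)$ be the $g$-rank of the suffix that is $\tau_g$ symbols longer than the one of $g$-rank $i$.
We turn $\LF_g$ into a permutation $\pi_g$ of $[1..\lfloor|T|/\tau_g\rfloor]$ by setting
\[
  \pi_g(i-\mathbf{1}[i>k_g])=\LF_g(i)-1.
\]
Given $k_g$, one evaluation of $\pi_g$ or $\pi_g^{-1}$ evaluates $\LF_g$ or its inverse.
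Note that $\LF_0=\LF$.

\begin{lemma}\label{lem:power}
The permutation $\pi_g$ has spread at most $\kappa_g=\sigma^{4\tau_g}$.
\end{lemma}
\begin{proof}
An interval $J$ of the domain of $\pi_g$ corresponds to the members of $S_g$, other than the longest, whose ranks lie in some interval $I$.
Applying Theorem~\ref{thm:spread} $\tau_g$ times shows that $\LF^{\tau_g}(I)$ is a union of at most $(4\sigma+4)^{\tau_g}\le\kappa_g$ intervals.
The members of $S_g$ with ranks in $\LF^{\tau_g}(I)$ are exactly those that correspond to $\pi_g(J)$.
Discarding the ranks outside $S_g$ cannot increase the number of intervals.
\end{proof}

For each $g<H$ we store $\pi_g$, $k_g$, and a bit vector $V_g$ that marks the $g$-ranks of the members of $S_{g+1}$.
For level $H$ we store the correspondence between $H$-ranks and lengths explicitly, in both directions.
We call all this the \emph{level structure}.
We have $\kappa_g=n^{O(1)}$ and $(n/\tau_g)\lg\kappa_g=4n\lg\sigma$, and level $H$ takes $O(1+n/\log_\sigma n)$ words.
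So the level structure takes $O(n\lg\sigma)$ bits with either Lemma~\ref{lem:static} or Lemma~\ref{lem:dynamic}.

\begin{lemma}\label{lem:sa}
An access to $\SA$ or $\ISA$ needs $O(r)$ operations on the components of the level structure.
\end{lemma}
\begin{proof}
To compute $\SA(i)$, we start at level $0$.
At level $g$, we apply $\LF_g^{-1}$ until the current $g$-rank is marked in $V_g$.
This takes fewer than $r$ steps, and the steps are defined because the empty suffix is marked.
We then move to level $g+1$ by $\rank$.
The answer is the length stored at level $H$, plus $\tau_g$ for each step made at level $g$.

To compute $\ISA(\ell)$, we start from the $H$-rank of the suffix of length $\tau_H\lfloor\ell/\tau_H\rfloor$.
For $g=H-1,\dots,0$, we move to level $g$ by $\select$ on $V_g$, and apply $\LF_g$ exactly $\lfloor\ell/\tau_g\rfloor\bmod r$ times.
\end{proof}

\section{Online construction algorithm}\label{sec:online}
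We now let $T$ be the part of the text read so far, and describe the step from $T$ to $\hat T=cT$.
We maintain $T$ in a packed array, the level structure, and $\LCPd$.
Let $\hat k$ be the rank of $\hat T$ among its own suffixes.
Subsection~\ref{sec:khat} shows how to compute $\hat k$, and Subsection~\ref{sec:lcp} how to update $\LCPd$.
Throughout, $y_i$, $k$, $\SA$ and $\FL$ refer to $T$, before the update.

\subsection{How to compute $\hat k$}\label{sec:khat}
Let $f_1<f_2<\cdots$ be the positions of the first occurrences of symbols in $T$, and let $f_0=0$.

\begin{lemma}\label{lem:first}
With $O(\sigma)$ words and $O(\lg\sigma)$ time per prepended symbol, we can answer the following in $O(\lg\sigma)$ time.
Given $e$ and $c$, return $f_e$ and the positions $p$ and $q$ of Lemma~\ref{lem:sign}(c) for the string $T[..f_e]$ and the symbol $c$.
\end{lemma}
\begin{proof}
The \emph{key} of a symbol is the length of the longest suffix of $T$ that starts with it, or $0$ if there is none.
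Prepending a symbol changes only its own key.
A balanced tree of the nonzero keys with subtree sizes gives the $e$-th largest key, which is $|T|-f_e+1$.
We also keep a complete binary tree over $[1..\sigma]$ in which each node stores the largest key below it.
It finds the nearest symbols on either side of $c$, including $c$ itself, whose keys are at least $|T|-f_e+1$.
Their keys give $p$ and $q$.
\end{proof}

Consider a nonempty suffix $y_j=b\,y_i$, where $i=\FL(j)\ne k$.
For $0\le e\le\lcpd(T,y_i)$ we have $T[..f_e]\approx y_i[..f_e]$, and we define
\[
  \side(j,e)=\sgn\bigl(\rho(T[..f_e],c)-\rho(y_i[..f_e],b)\bigr).
\]
Once $\SA(j)$ is known, we can read any symbol of $y_j$ from the packed text.
Lemmas~\ref{lem:first} and~\ref{lem:sign}(c) then give $\side(j,e)$ in $O(\lg\sigma)$ time.

\begin{algorithm2e}[h]
\caption{Deciding whether $y_j\prec\hat T$, for $j\ge2$.}\label{alg:compare}
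$i\leftarrow\FL(j)$, and locate $y_j$ in the text by $\SA(j)$\;
$e\leftarrow\min\{\LCPd[g] : \min\{i,k\}<g\le\max\{i,k\}\}$\;
$s\leftarrow\side(j,e)$\;
\Return true if $s<0$, or if $s=0$ and $i<k$; false otherwise\;
\end{algorithm2e}

\begin{lemma}\label{lem:compare}
Algorithm~\ref{alg:compare} returns true if and only if $y_j\prec\hat T$.
\end{lemma}
\begin{proof}
By~\eqref{eq:rmq}, $e=\lcpd(T,y_i)$.
The algorithm does not know $\lambda=\lcp(T,y_i)$.
However, $T[..\lambda]$ and $T[..f_e]$ contain the same set of symbols, and so do $y_i[..\lambda]$ and $y_i[..f_e]$.
Hence $s$ is the sign of $\rho(T[..\lambda],c)-\rho(y_i[..\lambda],b)$.
By Lemma~\ref{lem:prepend}, the string with the larger class comes first after prepending.
If the classes are equal, the order of $y_i$ and $T$ is kept, and this is the order of $i$ and $k$.
\end{proof}

The step from $T$ to $\hat T$ inserts $(k,\hat k-1)$ into $\pi_0$.
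For $j'\in[1..|T|]$, we have $j'<\hat k-1$ if and only if $y_{j'+1}\prec\hat T$.
So Algorithm~\ref{alg:compare} implements the tests of Lemma~\ref{lem:dynamic}, and the search in that lemma finds $\hat k$.

\subsection{How to maintain $\LCPd$}\label{sec:lcp}
We must insert $\lcpd(y_{\hat k-1},\hat T)$ at position $\hat k$.
If $y_{\hat k}$ exists, we must also replace the entry after it by $\lcpd(\hat T,y_{\hat k})$.
Since $\lcpd(y_1,\hat T)=0$, the next lemma provides both values.

\begin{lemma}\label{lem:newlcp}
Let $j\ge2$, $i=\FL(j)$ and $e=\lcpd(T,y_i)$.
The values $e'\in[0..e]$ with $\side(j,e')=0$ form an interval $[0..e^*]$, and
\[
  \lcpd(\hat T,y_j)=e^*+\mathbf{1}[c\text{ does not occur in }T[..f_{e^*}]].
\]
\end{lemma}
\begin{proof}
Write $y_j=b\,y_i$.
By Lemma~\ref{lem:sign}(b), $\side(j,e')=0$ means $c\,T[..f_{e'}]\approx b\,y_i[..f_{e'}]$.
This holds for $e'=0$ and is inherited by smaller values of $e'$.
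If $e^*=e$, Case (A) of Lemma~\ref{lem:prepend} applies, and the longest prefix of $\hat T$ that op-matches a prefix of $y_j$ is $c\,T[..\lcp(T,y_i)]$.
Otherwise Case (B1) or (B2) applies with $f_{e^*}<h\le f_{e^*+1}$, and that prefix is $c\,T[..h-1]$.
In both cases, the part after $c$ contains the same symbols as $T[..f_{e^*}]$.
\end{proof}

After one range minimum query and one access each to $\FL$ and $\SA$, a binary search finds $e^*$ in $O(\lg^2\sigma)$ time.
The indicator is obtained from Lemma~\ref{lem:first}.

\subsection{Dynamic data structures and analysis}\label{sec:analysis}
We store $\pi_g$ by Lemma~\ref{lem:dynamic} with $M=\lfloor n/\tau_g\rfloor$ and $\kappa=\kappa_g$.
Lemma~\ref{lem:power} applies to every intermediate text, so the spread is always bounded as required.
We store $V_g$ and $\LCPd$ by Lemma~\ref{lem:seq}.
Level $H$ is a weighted tree that lists the lengths in $H$-rank order, together with an array of pointers to its nodes, indexed by length divided by $\tau_H$.
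The structure of Lemma~\ref{lem:first} takes $O(\sigma\lg n)=O(n\lg\sigma)$ bits because $\sigma\le n$.

\begin{lemma}\label{lem:online}
The level structure and $\LCPd$ can be constructed online in $O(n\lg\sigma\lg^{1+\epsilon}n)$ time and $O(n\lg\sigma)$ bits.
After each symbol, $\SA$ and $\ISA$ can be accessed in $O(\lg^{1+2\delta}n)$ time.
\end{lemma}
\begin{proof}
The space bound has been shown above.
The access time follows from Lemmas~\ref{lem:dynamic} and~\ref{lem:sa}.

In a step, we first compute $\hat k$ and the new entries of $\LCPd$, without modifying anything.
We then update $\LCPd$, the packed text and the structure of Lemma~\ref{lem:first}.
Finally, we set $\hat k_0=\hat k$ and visit the levels $g=0,1,\dots$ as long as $\tau_g$ divides $|\hat T|$.
At such a level, $\hat T$ joins $S_g$ with $g$-rank $\hat k_g$.
If $g<H$, we do the following:
\begin{itemize}
  \item Insert $(k_g,\hat k_g-1)$ into $\pi_g$, and then set $k_g$ to $\hat k_g$.
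  \item Insert the bit $\mathbf{1}[\tau_{g+1}\text{ divides }|\hat T|]$ at position $\hat k_g$ of $V_g$.
  If it is $1$, set $\hat k_{g+1}=\rank(V_g,\hat k_g)$.
\end{itemize}
If $g=H$, we insert $|\hat T|$ at position $\hat k_H$ of the list.

By Lemma~\ref{lem:dynamic}, level $0$ performs $O(n(\lg\sigma+\lg\lg n))$ tests in total.
Each is a run of Algorithm~\ref{alg:compare} and takes $O(\lg^{1+2\delta}n)$ time.
Since $\epsilon=3\delta$, the tests cost $O(n\lg\sigma\lg^{1+\epsilon}n)$ time.
At the levels $g\ge1$ the inserted image is known, so a test takes $O(1)$ time.
Apart from the tests, the insertions at any level $g<H$ take
\[
  O\Bigl(\frac{n}{\tau_g}\,(\tau_g\lg\sigma+\lg^\delta n)\lg n\Bigr)
\]
time.
The remaining work, including the update of $\LCPd$, is $O(\lg^{1+2\delta}n+\lg^2\sigma)$ per step.
All these terms are within the claimed bound.
\end{proof}

\section{Compact index for op-matching}\label{sec:index}
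The occurrences of $P$ correspond to the suffixes $y_i$ for which $\enc{P}$ is a prefix of $\enc{y_i}$.
Their ranks form an interval, the \emph{$P$-interval}.
We may assume $1\le m\le n$.

To prepare a query, we sort the positions of $P$ by symbol, breaking ties by position, in $O(m\lg\lg n)$ time (Lemma~\ref{lem:tools}(a)).
We link the positions in this order and delete $m,m-1,\dots,1$ in turn.
The neighbors of $i$ at the time of its deletion give the positions $p$ and $q$ of Lemma~\ref{lem:sign}(c) for the string $P[..i-1]$ and the symbol $P[i]$.
Afterwards, if a suffix $y$ has been located in the text and $P[..i-1]\approx y[..i-1]$, we can compare $\enc{P}[i]$ with $\enc{y}[i]$ in $O(1)$ time.
In particular, comparing $\enc{P}$ with $\enc{y}$ takes $O(m)$ time.

To speed up the binary search for the $P$-interval, we need some exact $\lcp$-values, whereas the construction has kept only $\lcpd$-values.
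The next lemma recovers the former from the latter with Baker's distance encoding~\cite{Baker}.
From now on, $T$ is the whole text.

\begin{lemma}\label{lem:exact}
Given $O(n/W)$ pairs of suffixes of $T$ with their $\lcpd$-values, we can compute their $\lcp$-values in $O(n\lg\sigma)$ time and $O(n\lg\sigma)$ bits.
\end{lemma}
\begin{proof}
Let $D[i]$ be the distance from $i$ to the previous occurrence of $T[i]$ in $T$, or $0$ if there is none.
Consider a pair $(x,y)$ with $e=\lcpd(x,y)$.
If $e=0$, then $\lcp(x,y)=0$.
Otherwise, let $f$ and $f'$ be the positions in $x$ of the $e$-th and $(e+1)$-th first occurrences, with $f'=|x|+1$ if the latter does not exist.
Then $f\le\lcp(x,y)<f'$.
Let $\mu$ be the length of the ordinary longest common prefix of the suffixes of $D$ aligned with $x[f+1..]$ and $y[f+1..]$.
We claim that
\begin{equation}\label{eq:exact}
  \lcp(x,y)=\min\{f'-1,\ f+\mu\}.
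\end{equation}
Suppose that $f<i<f'$, $i\le|y|$ and $x[..i-1]\approx y[..i-1]$.
The symbol $x[i]$ occurs earlier in $x$, so its $D$-value $d$ satisfies $0<d<i$.
The match extends to position $i$ if and only if $y[i]=y[i-d]$.
The symbol $x[i-d]$ does not recur strictly between positions $i-d$ and $i$ of $x$, so the same is true of $y[i-d]$ in $y$.
Hence the match extends if and only if the $D$-value of $y[i]$ is $d$.
Induction on $i$ gives~\eqref{eq:exact}.

To find $f$ and $f'$ for all pairs, we sort the pairs by $|x|$ and scan $T$ from right to left with the structure of Lemma~\ref{lem:first}.
To find $\mu$, we write each $D[i]+1$ in the Elias $\gamma$-code.
The distances of each symbol sum to less than $n$, so $\sum_i D[i]\le n\sigma$.
By concavity of the logarithm, the resulting bit string has length $O(n\lg\sigma)$.
We build the structure of Lemma~\ref{lem:tools}(c) on it, and mark the codeword boundaries in a bit vector.
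As the code is prefix-free, $\mu$ is the number of complete codewords in the longest common prefix of two suffixes of the bit string.
We obtain it with one such query and $O(1)$ $\rank$ and $\select$ queries.
\end{proof}

It remains to put the parts together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run the algorithm of Lemma~\ref{lem:online}.
After any symbol, two binary searches over the ranks find the $P$-interval.
Each of their $O(\lg n)$ steps needs one access to $\SA$ and $O(m)$ further time.
Locating needs one more access per occurrence.
This proves (ii).

When the whole text has been read, we make the level structure static.
We convert each $\pi_g$ by Lemma~\ref{lem:static}, copy each $V_g$ into a static bit vector, and copy level $H$ into two arrays.
This takes $O(n\lg^{1+\delta}n)$ time and $O(n\lg\sigma)$ bits.
Every component now answers in $O(1)$ time.
Thus $\LF$ and $\FL$ take $O(1)$ time, and by Lemma~\ref{lem:sa}, $\SA$ and $\ISA$ take $O(r)=O(\log_\sigma^\epsilon n)$ time.

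For counting, we sample every $W$-th rank and store its $\SA$-value.
We obtain the $\lcpd$-values of consecutive samples from~\eqref{eq:rmq}, and their $\lcp$-values from Lemma~\ref{lem:exact}.
We then apply Lemma~\ref{lem:tools}(b) to the encodings of the sampled suffixes, which adds $O(n)$ bits.
The encodings are not stored, since every symbol comparison made by that search is of the kind that we can perform in $O(1)$ time.
In $O(m+\lg n)$ time, the search confines each end of the $P$-interval to $O(W)$ consecutive ranks.
Binary searches among these ranks take $O((m+\log_\sigma^\epsilon n)\lg\lg n)$ time.
Including the preparation of $P$, the total is $O(m\lg\lg n+\lg n)$.
This is $O(m\lg\lg n)$ if $m>m_0=\lfloor\lg n/(4\lg\lg n)\rfloor$.

For $m\le m_0$ we use a table, as in~\cite{GMV}.
Replacing each symbol of $P$ by its rank among the distinct symbols of $P$ gives an op-matching string in $[1..m]^m$.
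Over all $m\le m_0$ there are $O(n^{1/4})$ such strings.
We precompute their intervals with the general search, in $o(n)$ time and bits.
A short pattern then needs only sorting and one table access.

In both cases, locating adds one access to $\SA$ per occurrence.
This proves (i), and all the steps above stay within the claimed construction time and space.
\end{proof}

\begin{remark}
For constant alphabets, a faster access to $\SA$ would also speed up ordinary compressed suffix arrays.
Given a string over $\{2,3\}$, replace each symbol $a$ by $1\,2\,3\,a$.
The suffixes whose first three symbols strictly increase are exactly those that start at one of these groups.
They form an interval of ranks, in which $\prec$ is the ordinary lexicographic order.
Thankachan~\cite{CISA} shows that $\lg^{o(1)}n$ access time in compact space for ordinary suffix arrays would imply a breakthrough in two-dimensional range reporting.
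\end{remark}

\end{document}
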